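\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IT}{I^{\mathcal{T}}}
\newcommand{\IED}{I^{\mathcal{ED}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal entropy of transitive tree maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B40, 37E25; Secondary 37B05}
\keywords{Topological entropy, transitive map, exact map, tree, Markov model.}

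\begin{abstract}
We determine, for every tree, the infimum of the topological entropies of its transitive maps. It is the logarithm of the least spectral radius in an explicit finite family of $01$-matrices. Hence it is the logarithm of an algebraic integer and can be computed exactly. We also find a tree for which it is not a rational multiple of $\log 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $f$ be a continuous selfmap of a compact metric space $X$ and let $h(f)$ be its topological entropy. On some spaces transitivity forces a definite amount of entropy, and one would like to know how much. This leads to the numbers
\begin{align*}
 \IT(X)&=\inf\{h(f):\ f:X\to X\text{ is transitive}\},\\
 \IED(X)&=\inf\{h(f):\ f:X\to X\text{ is exactly Devaney chaotic}\}
\end{align*}
(the terminology is recalled in Section~\ref{S:prelim}). Blokh \cite{Bl82} proved that $\IT([0,1])=(1/2)\log 2$. For graphs containing a circle the infimum is zero, by Alsed\`a, del R\'io and Rodr\'iguez \cite{ARR}. So among graphs only trees remain.

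Let $T$ be a tree with $n$ end points. Alsed\`a, Baldwin, Llibre and Misiurewicz \cite{ABLM} proved that $\IT(T)\ge(1/n)\log2$, and for stars this is an equality by Alsed\`a, Kolyada, Llibre and Snoha \cite{AKLS}. Ye \cite{Ye} divided all trees into classes $\mathcal T_i$ ($i\ge0$) and showed that $\IT(T)\le(\log2)/(n-i)$ on $\mathcal T_i$, with equality for $i=0,1$ and for some trees in every other class. Baldwin \cite{Bal} found further bounds, which give the exact value for infinitely many new trees. Hara\'nczyk, Kwietniak and Oprocha \cite{HKO} showed that a transitive linear Markov map of a tree can be replaced by an exact one with almost the same entropy. Finally, \v Spitalsk\'y \cite{Sp}, in his work on dendrites, obtained the general estimate $\IED(T)\le(\log2)/\sqrt{\log n}$. He recorded the following problem as open.

\begin{problem}
Determine $\IT(T)$ for an arbitrary tree $T$.
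\end{problem}

In this paper we solve the problem. The difficulty is that the infimum need not be attained \cite{Ye}. Markov maps approaching it then have larger and larger partitions, so no finite list of transitive maps can give the answer. We work with combinatorial models of their limits instead. A \emph{model} is a selfmap $\varphi$ of the vertex set $P$ of a subdivision of $T$; it is allowed to collapse edges. It has the usual transition matrix $M_\varphi$, whose spectral radius we denote by $\rho(\varphi)$. The model is \emph{admissible} if it has a fixed point and a certain enlargement of its transition graph, which also records escape from repelling periodic orbits, is strongly connected (Definition~\ref{D:admissible}).

\begin{theoremA}\label{T:main}
For every tree $T$ with $n$ end points,
$$
 \IT(T)=\IED(T)=\min\log\rho(\varphi),
$$
where the minimum is taken over all admissible models $(P,\varphi)$ on $T$ such that $\#P\le(4n^4)!$.
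\end{theoremA}

Up to homeomorphism there are only finitely many such models. We have not tried to optimize the bound on $\#P$, which is far too large for practical enumeration. Its existence, however, has the following consequence.

\begin{corollaryA}\label{C:algebraic}
For every tree $T$ the number $\exp\IT(T)$ is an algebraic integer with no conjugate of larger modulus. There is an algorithm which computes this number exactly from $T$.
\end{corollaryA}

As far as we know, all values computed so far have the form $(1/m)\log2$. So one might hope to replace the minimum in Theorem~\ref{T:main} by a rule producing an integer $m$, such as Ye's $m=n-i$. No such rule exists. Let $R$ be the tree with a vertex $o$ of order six, three neighbours of which are end points, while each of the other three is adjacent to $o$ and to three end points. Let $c$ be an end point of $R$ not adjacent to $o$. Gluing two copies of $R$ at $c$ we obtain a tree $T_*$ with $22$ end points.

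\begin{theoremA}\label{T:example}
Let $\theta=1.3953\ldots$ be the positive root of $x^4-2x-1$. Then
$$
 \IT(T_*)=\frac{\log\theta}{6}=\frac{\log 2}{12.48\ldots}\,.
$$
In particular, $\IT(T_*)$ is not a rational multiple of $\log2$.
\end{theoremA}

Two earlier ideas are behind the proof of Theorem~\ref{T:main}. The first is that a connection which passes very close to a repelling periodic orbit costs almost no entropy. It appears in the constructions of \cite{AKLS,Ye,Sp}, and Proposition~\ref{P:realization} is a general form of it. The second is the search for Markov representatives of least entropy, as in \cite{AGLMM,AMM}. There the action on a finite invariant set is prescribed. Here the constraint is transitivity, and our main task is to reduce it to a bounded amount of data.

Section~\ref{S:prelim} collects general facts and reduces the problem to piecewise monotone maps. In Section~\ref{S:models} we define admissible models, turn them into exact maps and describe two ways of modifying them. Theorem~\ref{T:main} and Corollary~\ref{C:algebraic} are proved in Section~\ref{S:bounded}, and Theorem~\ref{T:example} in Section~\ref{S:example}.

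\section{Preliminaries}\label{S:prelim}

All maps of trees are continuous. A map $f:X\to X$ is \emph{transitive} if for all non-empty open sets $U,V$ some $f^t(U)$, $t\ge1$, meets $V$. It is \emph{exact} if every non-empty open set is mapped onto $X$ by some iterate. An exact map of an infinite space with dense periodic points is \emph{exactly Devaney chaotic}. The \emph{preimages} of a point $p$ are the points of $\bigcup_{t\ge0}f^{-t}(p)$. We write $\log^+x=\log\max\{x,1\}$. Standard properties of entropy, for which see \cite{ALM}, and the variational principle are used freely.

\subsection{Perron--Frobenius theory}
The spectral radius of a matrix $M$ is denoted by $\rho(M)$. The next fact is known from the theory of product families of matrices \cite{BN,NP}.

\begin{lemma}\label{L:product}
Let $\mathcal F_1,\dots,\mathcal F_d$ be finite non-empty sets of non-negative column vectors in $\mathbb R^d$. There are a matrix $M$, whose $j$-th column belongs to $\mathcal F_j$ for every $j$, and a non-zero row vector $w\ge0$ such that $wc\ge\rho(M)w_j$ for all $j$ and all $c\in\mathcal F_j$.
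\end{lemma}
\begin{proof}
If all vectors are positive, choose $M$ with the least spectral radius and let $w$ be its left Perron eigenvector. Suppose that $wc<\rho(M)w_j$ for some $c\in\mathcal F_j$. Replacing the $j$-th column by $c$ gives a positive matrix $M'$ with $wM'\le\rho(M)w$ and $wM'\ne\rho(M)w$. Multiplying by the right Perron eigenvector of $M'$ we get $\rho(M')<\rho(M)$, a contradiction. In general, add $\eps$ to all entries, normalize $w$, and let $\eps\to0$ along a sequence for which the choice of columns is constant and $w$ converges.
\end{proof}

\subsection{Trees}
A \emph{tree} is a finite connected non-degenerate topological graph without circles. A \emph{subtree} is a subcontinuum, possibly a point. The \emph{hull} of a compact set is the smallest subtree containing it; $[x,y]$ is the hull of $\{x,y\}$, and $(x,y)$, $(x,y]$ have the usual meaning. The components of $T\setminus\{x\}$ are the \emph{directions} at $x$, and their number is the \emph{order} of $x$. By $\End(T)$ and $\Br(T)$ we denote the sets of points of order one and of order at least three. If $\#\End(T)=n$, then $\#\Br(T)\le n-2$ and all orders are at most $n$. Non-degenerate subtrees and monotone images of $T$ are trees with at most $n$ end points. The \emph{retraction} onto a subtree $S$ sends each component of $T\setminus S$ to its boundary point.

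A \emph{vertex set} is a finite set $P\supseteq\End(T)\cup\Br(T)$. The closures of the components of $T\setminus P$ are the \emph{$P$-basic arcs}. For the smallest vertex set they are called \emph{edges}, and subarcs of edges are called \emph{free}. All metrics are convex, that is, $d(x,y)$ is the length $\abs{[x,y]}$ of $[x,y]$. A $\lambda$-Lipschitz tree map has entropy at most $\log^+\lambda$.

We use the following two results, from \cite{ABLM} and \cite[Proposition~C]{Sp} respectively:
\begin{align}
 \IT(T)&\ge(1/n)\log2 &&\text{if $T$ has $n$ end points,}\label{E:ABLM}\\
 \IED(T)&\le(1/k)\log2 &&\text{if $T$ has a point of order $k$.}\label{E:star}
\end{align}

\subsection{Piecewise monotone maps}
A map $f:T\to T$ is \emph{piecewise monotone} if it is monotone on the basic arcs of some vertex set. If it is also transitive, then it is constant on no arc and so is injective on these basic arcs. Hence it induces a map $Df$ from the directions at $x$ to the directions at $f(x)$. Every periodic direction is repelling: if $Df^N$ fixes a direction at $x$, then $f^N$ is injective on a short arc $(x,y]$ in this direction and moves all its points away from $x$. Indeed, otherwise there would be arbitrarily short $f^N$-invariant arcs.

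The first part of the next lemma is due, on the interval, to Misiurewicz and Szlenk \cite{MS}. We recall the argument.

\begin{lemma}\label{L:laps}
Let $f:T\to T$ be transitive and piecewise monotone. Then
$$
 \limsup_{j\to\infty}\frac1j\log\sup_y\#f^{-j}(y)\le h(f).
$$
Moreover, for every $\lambda>e^{h(f)}$ there is a metric in which $f$ is $\lambda$-Lipschitz.
\end{lemma}
\begin{proof}
Let $n=\#\End(T)$, let $\mathcal A$ be a finite partition of $T$ into points and open free arcs on which $f$ is injective, and put $\mathcal A^k=\bigvee_{i<k}f^{-i}\mathcal A$. The members of $\mathcal A^k$ are connected and $f^k$ is injective on each of them. There is an open cover $\mathcal U$ each member of which meets at most $n+1$ members of $\mathcal A^k$. So $\#\mathcal A^{kj}$ is at most $(n+1)^j$ times the least cardinality of a subcover of $\bigvee_{i<j}f^{-ki}\mathcal U$. Thus the exponential growth rate of $\#\mathcal A^j$ is at most $h(f)+(1/k)\log(n+1)$ for every $k$, which gives the first assertion.

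For the second, start with any metric and let $d_j(x,y)$ be the length of the path $f^j|_{[x,y]}$. By the first assertion the series $\sum_{j\ge0}\lambda^{-j}d_j$ converges uniformly. Its sum is the required metric.
\end{proof}

\begin{lemma}\label{L:dense}
Let $f:T\to T$ be transitive and let $p$ be a fixed point of order $k$. If the preimages of $p$ are not dense, then $f$ is not piecewise monotone and $h(f)\ge(1/k)\log2$.
\end{lemma}
\begin{proof}
Take an arc $I$ such that $U=\bigcup_tf^t(I)$ misses $p$. The set $U$ is dense and has finitely many components, so $E=T\setminus U$ is finite. Since $f$ is onto and $f^{-1}(E)\subseteq E$, we get $f^{-1}(p)=\{p\}$. Hence $f$ permutes the $k$ components of $T\setminus\{p\}$ cyclically, and $F=f^k$ is transitive on the closure $S$ of one of them.

Identify the edge of $S$ at $p$ with $[0,1]$, where $p=0$. For small $\eps>0$ neither $[0,\eps]$ nor $S\setminus[0,\eps)$ is $F$-invariant, and $F^{-1}([0,\eps])$ shrinks to $0$ as $\eps\to0$. So both $F(x)>x$ and $F(x)<x$ occur arbitrarily close to $0$. In particular $f$ is not piecewise monotone. Also, there is an arbitrarily small fixed point $a>0$ such that $F(x)>x$ immediately to the right of $a$. As $S\setminus[0,a)$ is not invariant, there is a least $c>a$ with $F(c)=a$, and $F([a,c])\subseteq[a,1)$ if $a$ is small. As $[a,c]$ is not invariant, $F(b)>c$ for some $b\in(a,c)$. So $[a,b]$ and $[b,c]$ form a horseshoe and $h(F)\ge\log2$.
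\end{proof}

\subsection{Transitive factors}

\begin{lemma}\label{L:collapse}
Let $g:T\to T$ be a map and let $J$ be a free arc. Call a subtree \emph{big} if one of its iterates contains $J$. Assume that $J$ contains two disjoint big arcs missing its end points, and that the closure $X$ of $\bigcup_tg^t(J)$ is connected. Then there are a tree $\bar X$, a monotone surjection $\pi:X\to\bar X$ and a transitive map $\bar g$ of $\bar X$ such that $\pi g=\bar g\pi$, and a subtree of $X$ is big if and only if its $\pi$-image is non-degenerate.

If $g$ is piecewise monotone, then so is $\bar g$. If every edge of $T$ contains a big subarc of $X$, then $\bar X$ is homeomorphic to $T$.
\end{lemma}
\begin{proof}
Let $J_1,J_2$ be the two big arcs. If two intervals cover $J$, one of them contains $J_1$ or $J_2$. So the union of two intersecting subtrees is big only if one of them is big. If $g^t([x,y])\supseteq J$, then $g^t([x',y'])\supseteq J_1$ for all $x',y'$ close to $x,y$. Finally, a subtree with a big image is big. Hence the relation ``$[x,y]$ is not big'' is a closed $g$-invariant equivalence on $X$ with connected classes. Let $\pi$ be the quotient map and $\bar g$ the induced map. The $\pi$-preimage of any arc is big, so the union of its iterates is dense in $X$. Thus $\bar g$ is transitive.

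If $g$ is monotone on an arc $A\subseteq X$, then $\bar g$ is monotone on $\pi(A)$. Under the last assumption, $X$ is homeomorphic to $T$ and $\pi$ collapses no edge of $X$.
\end{proof}

\begin{lemma}\label{L:reduction}
The number $\IT(T)$ is the infimum of the entropies of transitive piecewise monotone maps of $T$.
\end{lemma}
\begin{proof}
Let $f$ be transitive with a fixed point $p$. If the preimages of $p$ are not dense, then by Lemma~\ref{L:dense} and \eqref{E:star} we can replace $f$ by an exact map with entropy at most $h(f)+\eps$. So assume that they are dense. For every arc $I$, all large iterates $f^t(I)$ contain $p$, and their union is dense. Hence every arc missing $\End(T)\cup\Br(T)\cup\{p\}$ lies in some $f^t(I)$.

Choose such an arc in every edge. Let $J$ be one of them, and choose two more disjoint arcs in $J$ missing its end points. Each chosen arc has iterates containing each of the chosen arcs, and an iterate containing $p$. These relations are witnessed by finitely many finite pieces of orbits. Let $P$ be a vertex set containing these pieces.

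We flatten $f$ in the standard way (cf.~\cite{ALM}). For a $P$-basic arc $[a,b]$ let $r$ be the retraction onto $[f(a),f(b)]$, ordered from $f(a)$ to $f(b)$, and put $g(x)=\max rf([a,x])$ for $x\in[a,b]$. Then $g$ is piecewise monotone, $g=f$ on $P$, and $g$ is locally constant on the open set $O=\{g\ne f\}$. As $g(O)$ is countable, a non-atomic $g$-invariant measure vanishes on $O$, so it is $f$-invariant with the same entropy. Thus $h(g)\le h(f)$.

The chosen relations hold for $g$ as well. In particular $g^s(J)\supseteq J$ for some $s\ge1$, so every iterate of $J$ lies in an iterate containing $p$. Lemma~\ref{L:collapse} now gives a transitive piecewise monotone map, of entropy at most $h(f)$, on a tree homeomorphic to $T$.
\end{proof}

\section{Markov models on trees}\label{S:models}

A \emph{model} on a tree $T$ is a pair $(P,\varphi)$, where $P$ is a vertex set and $\varphi:P\to P$ is any map. For a basic arc $A=[a,b]$ put $\varphi[A]=[\varphi(a),\varphi(b)]$, and call $A$ \emph{flat} if this is a point. The \emph{transition matrix} $M_\varphi$ is indexed by the basic arcs; its $(A,B)$-entry is $1$ if $B\subseteq\varphi[A]$ and $0$ otherwise. We put $\rho(\varphi)=\rho(M_\varphi)$.

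A \emph{germ} at $x\in P$ is a pair $(x,A)$, where $A$ is a basic arc containing $x$. If $A$ is not flat, let $D\varphi(x,A)=(\varphi(x),B)$, where $B$ is the basic arc in $\varphi[A]$ containing $\varphi(x)$. A cycle $(x_i,A_i)$, $i\in\ZZZ_N$, of the partial map $D\varphi$ is \emph{neutral} if $\varphi[A_i]=A_{i+1}$ for all $i$. Otherwise the cycle and all its germs are called \emph{repelling}.

\begin{definition}\label{D:admissible}
The \emph{cells} of a model $(P,\varphi)$ are the points of $P$ and the $P$-basic arcs. Let $\Gamma_\varphi$ be the directed graph on the cells with the following arrows:
\begin{enumerate}
\item[(G1)] $A\to B$ if $B\subseteq\varphi[A]$;
\item[(G2)] $A\to x$ if $x$ is an end point of $A$;
\item[(G3)] $x\to\varphi(x)$;
\item[(G4)] $x\to A$ if the germ $(x,A)$ is repelling.
\end{enumerate}
Here $A,B$ are basic arcs and $x\in P$. The model is \emph{admissible} if $\varphi$ has a fixed point and $\Gamma_\varphi$ is strongly connected.
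\end{definition}

We say that a cell \emph{leads} to another one if there is a path in $\Gamma_\varphi$, possibly of length zero, from the first to the second. If a set of cells is closed under the arrows, then its union is compact and $\varphi$ induces a selfmap of the set of components of this union. It follows that the cells to which a fixed point leads form a subtree.

\subsection{From admissible models to exact maps}

\begin{proposition}\label{P:realization}
If $(P,\varphi)$ is an admissible model on $T$, then $\IED(T)\le\log^+\rho(\varphi)$.
\end{proposition}
\begin{proof}
Let $n=\#\End(T)$ and $\lambda>\max\{1,\rho(\varphi)\}$. Give the basic arcs the lengths prescribed by the vector $\sum_{j\ge0}\lambda^{-j}M_\varphi^j\mathbf 1$. Then $\abs{\varphi[A]}<\lambda\abs A$ for all $A$. Take $s\in(0,1/2]$ such that $\abs{\varphi[A]}\ge s\abs A$ for all non-flat $A$. Choose small numbers $\delta_x>0$, $x\in P$, with
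$$
 s\delta_x\ge2n\delta_{\varphi(x)}\qquad\text{for every non-periodic }x.
$$
Let $V_x$ be the closed ball of radius $\delta_x$ about $x$. A \emph{tour} at $x$ is a closed path from $x$ which runs once out and back along each arm of $V_x$. Its length is at most $2n\delta_x$.

Define $F:T\to T$ by mapping each basic arc $A=[a,b]$ at constant speed along the following path. If $A$ is not flat, the path follows $\varphi[A]$ and makes a tour at every point of $P\cap\varphi[A]$, except that the tour at $\varphi(a)$ is omitted if $(a,A)$ is repelling, and likewise for $b$. If $A$ is flat, the path repeats a tour at $\varphi(a)$ until its length lies between $\abs A/2$ and $\abs A$. For small $\delta_x$ all speeds belong to $[s,\lambda]$. So $h(F)\le\log\lambda$, and we have:
\begin{enumerate}
\item[(a)] $F(V_x)\supseteq V_{\varphi(x)}$ for every non-periodic $x$;
\item[(b)] if $(x_i,A_i)$ is a repelling cycle, then every arc $[x_i,z]\subseteq A_i$ has, for each $j$, an iterate containing $A_j$.
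\end{enumerate}
For (b), note that the path assigned to $A_i$ begins by crossing $A_{i+1}$ from $x_{i+1}$. Its speed is at least $\abs{A_{i+1}}/\abs{A_i}$, with strict inequality for some $i$.

Fix a basic arc $I$. Call a basic arc \emph{reached} if it lies in some $F^t(I)$. Call $x\in P$ \emph{reached} if $V_{\varphi^j(x)}\subseteq F^t(I)$ for some $j,t\ge0$. By (a), $x$ is reached if and only if $\varphi(x)$ is. If one arc of a repelling cycle $(x_i,A_i)$ is reached, then all are. Moreover, in that case
\begin{equation}\label{E:farEnd}
 \text{for some $i$, the end point of $A_i$ other than $x_i$ is reached.}
\end{equation}
Indeed, if $\varphi[A_{i-1}]\ne A_i$, the path assigned to $A_{i-1}$ makes a tour there.

Let $\mathcal K$ consist of the reached points and of those reached arcs whose end points are both reached. It is non-empty: take a germ $(a,I)$, and use \eqref{E:farEnd} if it is repelling and the tour at $\varphi(a)$ if it is not. Clearly $\mathcal K$ is closed under (G2) and (G3). It is closed under (G1), because every point of $P\cap\varphi[A]$ either is the image of an end point of $A$ or receives a tour. If a reached point lies on a repelling cycle, then by (b) and \eqref{E:farEnd} one arc of the cycle belongs to $\mathcal K$, and by (G1) all do. So $\mathcal K$ is closed under (G4) too. By admissibility it contains all cells.

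Let $p$ be a fixed point of $\varphi$. We have shown that some $F^t(I)$ contains $V_p$. Since $p$ leads to other cells, there is a repelling cycle at $p$. Suitable short initial segments of its arcs form a set $U\subseteq V_p$ with $F(U)\supseteq U$. The iterates of $U$ increase and, by (b), eventually contain a basic arc. By the previous paragraph, applied to this arc, they eventually contain all basic arcs.

Hence there is $t$ with $F^t(I)=T$ for every basic arc $I$. There are at least two basic arcs, so a basic arc $J$ contains arbitrarily many non-overlapping arcs which are eventually mapped onto $T$. Thus Lemma~\ref{L:collapse} applies and gives a factor $\bar F$ on a tree homeomorphic to $T$. It is exact, since every big subtree is eventually mapped onto $T$. Every free arc then covers itself under an iterate of $\bar F$, so it contains a periodic point. Therefore $\IED(T)\le h(\bar F)\le\log\lambda$.
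\end{proof}

\subsection{Enlarging the tree}

\begin{lemma}\label{L:insertion}
Let $(P,\varphi)$ be an admissible model, $A=[a,b]$ a basic arc and $x\in P\cap\varphi[A]$. Assume that $(a,A)$ is not repelling if $x=\varphi(a)$, and that $(b,A)$ is not repelling if $x=\varphi(b)$. Each of the following operations gives an admissible model with the same spectral radius:
\begin{enumerate}
\item[(i)] add a vertex $u\in(a,b)$ and send it to $x$;
\item[(ii)] attach a new arc $[x,x']$ to the tree, send $x'$ to $\varphi(x)$, add three vertices in $(a,b)$ and send them, in their order, to $x,x',x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The arc $[x,x']$ is flat, so deleting its row and column does not change the spectral radius. Let $M'$ be the remaining new matrix, and let $U$ be the $01$-matrix recording which new arcs are pieces of which old ones. Then $UM'=M_\varphi U$. Hence the sums of the entries of $(M')^j$ and $M_\varphi^j$ differ by a factor of at most $4$, and the spectral radii agree.

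By the assumption every repelling cycle survives, with $A$ replaced by the appropriate end piece. If the cycle passes through $A$, the preceding arc of the new cycle covers all pieces of $A$. So for each old arrow $\sigma\to\sigma'$, every piece of $\sigma'$ can be reached from some piece of $\sigma$. It follows that every old point leads to all cells of the new model. Conversely, every cell leads to an old point by (G2) and (G3).
\end{proof}

\begin{lemma}\label{L:extension}
Let $T$ be a tree with $n$ end points and let $(P,\varphi)$ be an admissible model on a non-degenerate subtree $S$. Assume that
\begin{equation}\label{E:sameOrder}
 \begin{gathered}
 \text{every periodic orbit of $\varphi$ contained in $\Br(S)$ consists}\\
 \text{of points having the same order in $S$ and in $T$.}
 \end{gathered}
\end{equation}
Then $T$ has an admissible model with at most $4^n\#P$ vertices and with spectral radius $\rho(\varphi)$.
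\end{lemma}
\begin{proof}
Stretching the terminal edges of $S$, we may assume that $\End(S)\subseteq\End(T)$. Then $T$ arises from $S$ by successively attaching fewer than $n$ arcs, each joining a non-end point $x$ of the current tree to an end point of $T$. It suffices to carry out one such step, keeping \eqref{E:sameOrder} and using at most $2\#P+4\le4\#P$ vertices.

We first arrange that $x\in P$ and that some germ at $x$ is not repelling. Suppose that $x\in\Br(S)$. By \eqref{E:sameOrder}, either $x$ is not periodic or its orbit contains a point of order at most two in $S$. So at most two germs at $x$ are periodic, and there is nothing to do.

Suppose that $x$ has order two in $S$, and take a basic arc $A_0$ in the edge of $S$ containing $x$. We create a non-periodic vertex inside $A_0$ by Lemma~\ref{L:insertion}(i). If a germ $(a,A_0)$ is not repelling, add a vertex with image $\varphi(a)$. Otherwise follow a repelling cycle $A_0,A_1,\dots$ up to the first $j$ with $\varphi[A_j]\ne A_{j+1}$; the arcs $A_0,\dots,A_j$ are distinct. Add a vertex in $A_j$ whose image is not an end point of $\varphi[A_j]$, and then add its successive preimages in $A_{j-1},\dots,A_0$. In both cases, move the new vertex of $A_0$ to $x$ by a homeomorphism of $S$ supported in this edge.

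Now let $(x,B)$ be a non-repelling germ. Some arrow ends at $B$. Whether it is of type (G1) or (G4), we get $B\subseteq\varphi[A]$ for some basic arc $A$. Since $D\varphi$ sends repelling germs to repelling germs, Lemma~\ref{L:insertion}(ii) applies to $A$ and $x$. No periodic point has been created and no periodic point has become a branch point, so \eqref{E:sameOrder} persists.
\end{proof}

\subsection{Removing traps}
Let $(P,\varphi)$ be a model on a tree $H$ and let $p$ be a fixed point of $\varphi$. Call a cell \emph{good} if it leads to $p$, and \emph{bad} otherwise. The set of bad cells is closed under the arrows. The components of their union will be called \emph{traps}; as noted above, $\varphi$ induces a selfmap of the set of traps.

\begin{lemma}\label{L:cleaning}
Assume that $p$ leads to every cell, that $p$ is not the only good point, and that every cycle of traps has a member disjoint from $\Br(H)$. Then there is an admissible model $(Q,\psi)$ on a subtree $S\subseteq H$ such that
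\begin{enumerate}
\item[(a)] $\#Q\le3\#P$ and $\rho(\psi)\le\max\{1,\rho(\varphi)\}$;
\item[(b)] $Q$ contains all good points, and $\psi=\varphi$ on them;
\item[(c)] every $\psi$-periodic point in $\Br(S)$ is a good point of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{exit} is a germ $(x,A)$ with $x$ bad and $A$ good. Every trap has an exit. We claim that for an exit $(x,A)$ the set $\varphi[A]$ does not lie in a trap. Otherwise the second end point $y$ of $A$ is good while $\varphi(y)$ is bad. Then an arrow (G4) starts at $y$, so $y$ is periodic and $\varphi(y)$ leads to $y$, which is absurd. Hence $\varphi[A]$ leaves the trap containing $\varphi(x)$ through a unique exit $\Delta(x,A)$.

Over each cycle of traps select one cycle of $\Delta$. It has the same number of exits at each trap of the cycle. This number is one or two, since one of these traps contains no branch point. For each selected exit $(x,A)$ add a \emph{new point} $x^*\in A$ close to $x$, and adjoin $[x,x^*]$ to the trap. The remaining part of $A$ is still denoted by $A$ and called good. Define $\psi$ as follows. The new points are permuted according to $\Delta$. All old vertices of a periodic trap are sent to one and the same new point of the next trap. Elsewhere $\psi=\varphi$. Note that no bad point of $P$ is $\psi$-periodic.

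The images of the end points of good arcs have moved only within enlarged traps. So the covering relations among good arcs are unchanged. An arc in an enlarged trap covers only arcs in the next one, and each enlarged periodic trap contains at most one non-flat arc. Therefore $\rho(\psi)\le\max\{1,\rho(\varphi)\}$.

Each selected cycle gives a cycle $(x_i^*,A_i)$ of $D\psi$. Call it \emph{exceptional} if it is neutral. In that case $A_i=[x_i^*,y_i]$ and $\psi(y_i)=y_{i+1}$. A path of good cells in $\Gamma_\varphi$ can leave the family $\{A_i\}$ only through one of the points $y_i$. So one of them is good. Then all are, since the enlarged traps are $\psi$-invariant. Add a vertex $u$ inside $A_0$ and put $\psi(u)=\psi(y_0)$. This only splits off a flat arc, so the spectral radius does not change. But now the cycle at the points $x_i^*$ is repelling.

Consider a path of good cells in $\Gamma_\varphi$ ending at a good point. Its arrows (G1)--(G3) give paths in $\Gamma_\psi$, a subdivided arc $A_0$ being represented by $[x_0^*,u]$. An arrow (G4) comes from a repelling cycle based at good points, which is also a cycle of $D\psi$ before the points $u$ are added. If this cycle has become neutral, the other end points of its arcs are $\psi$-periodic and not good, so they are new points. Thus the arrow survives unless it has the form $y_i\to A_i$ for an exceptional cycle. After such an arrow the path must return to some $y_j$, and this detour can be replaced by arrows (G3).

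Hence in $\Gamma_\psi$ the point $p$ leads to all good points, and every good cell leads to $p$. Each $u$ is mapped to a good point. Every remaining vertex leads by (G3) to a new point, and then by (G4) to a good arc. So all cells lead to $p$. Let $S$ be the subtree formed by the cells to which $p$ leads. The restriction of $\psi$ to the vertices in $S$ is admissible and satisfies (b) and (c). At most two vertices were added in each basic arc, so (a) holds too.
\end{proof}

\section{Admissible models of bounded size}\label{S:bounded}

The main step in the proof of Theorem~\ref{T:main} is the following converse of Proposition~\ref{P:realization}.

\begin{proposition}\label{P:bounded}
Let $T$ be a tree with $n$ end points and let $f:T\to T$ be transitive and piecewise monotone. Then $T$ has an admissible model with at most $(4n^4)!$ vertices and with spectral radius at most $e^{h(f)}$.
\end{proposition}

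The plan is as follows. We first show that on any vertex set $f$ can be rounded to a model without increasing entropy. To make this model nearly admissible, we choose boundedly many pieces of orbits which connect the branch points with a fixed point. These pieces may be arbitrarily long. But, being chosen shortest, they move monotonically through a bounded number of arcs. Therefore a long stretch can be deleted: however the rounding turns out, the gap is bridged either in one step or by a repelling cycle. Lemmas~\ref{L:cleaning} and~\ref{L:extension} then finish the construction.

Until Proposition~\ref{P:bounded} is proved, $T$, $n$ and $f$ are as in its statement, and $p$ is a fixed point of $f$. The preimages of $p$ are dense by Lemma~\ref{L:dense}.

\subsection{Rounding}

\begin{lemma}\label{L:rounding}
Let $P$ be a vertex set of a non-degenerate subtree $H\subseteq T$. There is a model $(P,\varphi)$ on $H$ with $\rho(\varphi)\le e^{h(f)}$ and with the following property. If $x\in P$ and $f(x)\in P$, then $\varphi(x)=f(x)$; if $f(x)$ lies inside a basic arc, then $\varphi(x)$ is an end point of that arc.
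\end{lemma}
\begin{proof}
Let $r:T\to H$ be the retraction and put $P'=P\cup rf(P)$. For $y\in H\setminus P'$ let $c_y$ be the column vector whose entry at a basic arc $[a,b]$ is $1$ if $y\in[rf(a),rf(b)]$ and $0$ otherwise. If this entry is $1$, then $y\in f([a,b])$.

Apply Lemma~\ref{L:product} to the sets $\mathcal F_B=\{c_y:\ y\in B\setminus P'\}$. We obtain a point $y_B$ in every basic arc $B$, and a vector $w$. Removing all the $y_B$ cuts $H$ into components, each containing exactly one point of $P$. Let $\varphi(x)$ be the point of $P$ in the component containing $rf(x)$. Then $\varphi$ has the stated property and the columns of $M_\varphi$ are the vectors $c_{y_B}$.

The set $\Omega=H\setminus\bigcup_{j\ge0}f^j(P')$ is cocountable in $H$ and contains $H\cap f^{-1}(\Omega)$. Give a point $y\in\Omega\cap B$ the weight $w_B$. The total weight of $H\cap f^{-1}(y)$ is at least $wc_y\ge\rho(\varphi)w_B$. So if $y$ has the maximal weight, then $\#f^{-j}(y)\ge\rho(\varphi)^j$ for all $j$. Now use Lemma~\ref{L:laps}.
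\end{proof}

\subsection{Strands}
A \emph{strand} is a sequence of distinct points $y_k$, indexed by $0\le k\le m$ or by $-\infty<k\le m$, such that $f(y_k)=y_{k+1}$ for $k<m$. An infinite strand is required to approach, as $k\to-\infty$, a periodic orbit along a cycle of directions. The \emph{source} of a strand is $y_0$ in the finite case and this periodic orbit in the infinite case. A point of $\Br(T)\cup\{p\}$ is \emph{short} if it is periodic with period at most $n$.

\begin{lemma}\label{L:strands}
There are strands $Y_1,\dots,Y_s$ with $s\le n^2$, a subtree $H$ containing $G=\{p\}\cup\bigcup_iY_i$, and a vertex set $W$ of $H$ with $\#W\le3n^4$, such that the following hold.
\begin{enumerate}
\item[(a)] The set $\{p\}\cup\bigcup_{j<i}Y_j$ meets $Y_i$ exactly in the last point of $Y_i$. All sources and last points lie in $W$.
\item[(b)] The points of $G$ in any component of $H\setminus W$ belong to one strand, and their position depends monotonically on their index.
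\item[(c)] Let $v\in H\cap(\Br(T)\cup\{p\})$. Then $f^j(v)\in W$ for $0\le j\le n$. If $v$ is not short, then $[v,f^q(v)]$ meets $G\cap W$ for $1\le q\le n$. If $v$ is short, then its orbit is the source of an infinite strand and every direction of $T$ at $v$ meets $G\cap W$.
\item[(d)] Let $S\ni p$ be a subtree which contains $f(S\cap W)\cap W$, and which contains $Y_i\cap W$ whenever it contains the source of $Y_i$. Then $S\supseteq H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex set
$$
 V=\End(T)\cup\{p\}\cup\{f^j(v):\ v\in\Br(T),\ 0\le j\le n\}
$$
has fewer than $n^2$ points. We start with $G=H=\{p\}$ and $W=V$ and enlarge these sets step by step. At all times $f(G)\subseteq G\subseteq H$.

As long as $H$ contains an untreated point $v$ of $\Br(T)\cup\{p\}$, we treat it as follows. First replace $H$ by the hull of $H\cup\{f^j(v):\ j\le n\}$. Then add the strands described below, one at a time. Adding a strand $Y$ includes replacing $G$ by $G\cup Y$ and $H$ by the hull of $H\cup Y$. It also includes putting into $W$ the source and the last point of $Y$, and the end points of the new $H$.

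\smallskip
\emph{Type 1.} If $v$ is not short, do the following for $q=1,\dots,n$. Put $J=[v,f^q(v)]$ and let $m\ge0$ be least such that $f^m(J)$ meets $G$. Add a strand $y_0,\dots,y_m$ with $y_0\in J$ and $y_m\in G$. Let $R_k$ be the union of the sets $f^j(J)$ with $0\le j\le k$ and $j\equiv k\pmod q$.

\emph{Type 2.} If $v$ is short, consider in turn its periodic directions. If $G$ accumulates at $v$ from such a direction, it does so along an earlier infinite strand, and we do nothing. Otherwise let $N$ be the period of the direction. Take in it an arc $J=(v,x]$, disjoint from $G$, on which $f^N$ is injective and moves points away from $v$. Choose $m$ and $y_0,\dots,y_m$ as in Type~1. Extend this sequence backwards by the inverse branch of $f^N$ on $J$, and add the resulting infinite strand. The same inverse branch defines connected sets $R_k\ni y_k$, $k\le m$, with $R_0=J$ and $f(R_k)=R_{k+1}$.

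\emph{Type 3.} If $v$ is short, consider next its non-periodic directions. Each is sent to a periodic direction by some $Df^j$ with $j\le n^2$. So it contains a point $e\notin\End(T)\cup\{p\}$ with $f^j(e)\in G$. By now $H$ is non-degenerate. Its iterates contain $p$ and have dense union, so there is a least $l\ge0$ with $e\in f^l(H)$. Take $y_0\in H$ with $f^l(y_0)=e$, and add its orbit $y_0,\dots,y_m$ up to the first point in $G$. By minimality $y_k\notin H$ for $0<k\le l$. Since $G$ is invariant, $l\le m\le l+n^2$. Put $y_l,\dots,y_m$ into $W$.

\smallskip
To maintain (b), we add some more points to $W$ with each strand. Let $[a,b]$ be a $V$-basic arc, ordered away from $p$. Below, $G$ and $H$ denote the sets before the strand is added.

In Types 1 and 2, let $k<m$. The set $R_k$ is connected, it contains $y_k$, and its closure meets $V$. It misses $G$ by the choice of $m$. It also misses every $y_{k'}$ with $k<k'\le m$, since otherwise $R_{k+m-k'}$ would contain $y_m$. If $y_k\in(a,b)$, then $R_k$ contains $(a,y_k]$ or $[y_k,b)$. Call $y_k$ a left point in the first case, and a right point otherwise. It follows that the left points increase with $k$, the right points decrease with $k$, and all left points precede all right points. Moreover $G\cap(a,b)$ lies between the two groups. We put into $W$ the last left point and the last right point, if they exist.

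In Type 3, let $0<k<l$. The set $f^k(H)$ contains $[p,y_k]$, and it misses $y_{k'}$ for $k<k'\le l$ by the choice of $l$. So those $y_k$ with $0<k<l$ which lie in $(a,b)$ increase with $k$. They lie beyond $H\cap(a,b)$, hence beyond $G\cap(a,b)$. We put the first of them into $W$.

In all cases (b) is preserved, and later additions to $W$ do not affect it. At most $n-1$ points are treated, each giving at most $n$ strands. Each strand adds at most $2n^2+n$ points to $W$. So in the end $\#W\le n^2+n^2(2n^2+n)\le3n^4$. Finally replace $W$ by $W\cap H$. Then (a) and (c) hold by construction. A subtree $S$ as in (d) contains all the successive subtrees $H$, by induction: the source of each strand $Y$ lies in the current $H$, and the new end points created by $Y$ lie in $Y\cap W$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{P:bounded}]
Take $H$, $W$, $G$ and the strands from Lemma~\ref{L:strands}, and put $\kappa=3n^4$. The points of $W$ cut the strands into at most $\kappa+n^2\le2\kappa$ \emph{segments}, by which we mean maximal runs of consecutive points outside $W$. Every point of a segment lies in a unique $W$-basic arc, called its \emph{address}. A \emph{loop} at time $k$ is a run $y_k,\dots,y_{k+N}$ in a segment, $N\ge1$, such that $y_k,\dots,y_{k+N-1}$ have distinct addresses and $y_{k+N}$ has the address of $y_k$. The sequence of these $N$ addresses is the \emph{word} of the loop.

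\smallskip
\emph{Deleting points.} We process each segment in rounds. A round starts at some index $j$; for a finite segment the first round starts at its first point. If there is no loop at a time $\ge j$, we stop. Otherwise take, among these loops, the one which is completed first, say $y_k,\dots,y_{k+N}$. Let $k'$ be the last time at which the segment has a loop with the same word. Then $k'=k$ or $k'\ge k+N$. Delete the points $y_i$ with $k+N\le i<k'$, and start the next round at $k'+N$.

An infinite segment needs a special first round. Far in the past its addresses follow a cycle of directions, say of length $N$. These $N$ addresses are distinct by Lemma~\ref{L:strands}(b), so they form the word of a loop. Let $k'$ be the last time at which the segment has a loop with this word. Delete all $y_i$ with $i<k'$, and start the next round at $k'+N$.

No word is used twice in one segment, and there are fewer than $3(\kappa-1)!$ words. Every round, including the one in which we stop, retains at most two runs of points with distinct addresses, so fewer than $2\kappa$ points. Let $P$ consist of $W$ and all retained points. Then
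$$
 \#P\le\kappa+2\kappa\cdot3(\kappa-1)!\cdot2\kappa\le(\kappa+2)!\,.
$$
Let $(P,\varphi)$ be the model on $H$ given by Lemma~\ref{L:rounding}.

\smallskip
\emph{Bridging the gaps.} We claim that, in $\Gamma_\varphi$, each point of $P$ on a strand leads to the next point of $P$ on that strand, and that the source of an infinite strand leads to its first point in $P$. If nothing was deleted between the two points, use (G3).

Consider a finite gap, so that $k'>k+N$ in the above notation. Put $u_i=y_{k+i}$, $z_i=y_{k'+i}$ and $A_i=[u_i,z_i]$ for $0\le i<N$. By Lemma~\ref{L:strands}(b), a point of $G\cap(u_i,z_i)$ belongs to the same strand and has an index strictly between $k+i$ and $k'+i$. As it has the address of $u_i$, its index lies in $[k+N,k')$, so it was deleted. Hence the $A_i$ are $P$-basic arcs. For $i<N-1$ we have $\varphi(u_i)=u_{i+1}$ and $\varphi(z_i)=z_{i+1}$. The point $\varphi(z_{N-1})=y_{k'+N}$ lies strictly beyond $z_0$ as seen from $u_0$. Finally $f(u_{N-1})=y_{k+N}\in(u_0,z_0)$, so $\varphi(u_{N-1})$ is $z_0$ or $u_0$.

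In the first case $u_{N-1}\to z_0$. In the second case the germs $(u_i,A_i)$ form a repelling cycle, and
$$
 u_{N-1}\to u_0\to A_0\to z_0 .
$$
For an infinite gap let the $u_i$ be the corresponding points of the source. Then we are in the second case, by the same argument. The claim is proved.

\smallskip
\emph{Conclusion.} By the claim and Lemma~\ref{L:strands}(a), all points of $G\cap P$ are good, that is, they lead to $p$. By Lemma~\ref{L:strands}(c), all short points in $H$ are good as well, and $p$ is not the only good point. The cells to which $p$ leads form a subtree satisfying the assumptions of Lemma~\ref{L:strands}(d). So $p$ leads to every cell. Note also that
\begin{equation}\label{E:agree}
 \varphi^q(v)=f^q(v)\qquad\text{for }v\in\Br(H)\text{ and }q\le n.
\end{equation}

Suppose that every member of some cycle of traps meets $\Br(H)$. Then the length $q$ of this cycle is at most $n$. Let $v$ be a branch point in one of its traps. Being bad, $v$ is not short. By \eqref{E:agree} the trap contains $[v,f^q(v)]$, and hence a good point, a contradiction.

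So Lemma~\ref{L:cleaning} gives an admissible model $(Q,\psi)$ on a subtree $S$, with $\rho(\psi)\le e^{h(f)}$. Let $v$ belong to a $\psi$-periodic orbit contained in $\Br(S)$. By Lemma~\ref{L:cleaning}(b),(c) this is also a $\varphi$-periodic orbit, of period at most $n$. Thus $v$ is short by \eqref{E:agree}. Every direction of $T$ at $v$ therefore contains a good point, which belongs to $S$. This proves \eqref{E:sameOrder}. Lemma~\ref{L:extension} now gives the required model, since
$4^n\cdot3\cdot(3n^4+2)!\le(4n^4)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:reduction} and Proposition~\ref{P:bounded}, admissible models with at most $(4n^4)!$ vertices exist, and the least of their finitely many spectral radii, say $\lambda_T$, satisfies $\lambda_T\le\exp\IT(T)$. Together with Proposition~\ref{P:realization} this gives
$$
 \log^+\lambda_T\le\IT(T)\le\IED(T)\le\log^+\lambda_T .
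$$
Finally, $\lambda_T>1$ by \eqref{E:ABLM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:algebraic}]
The number $\lambda_T$ is the spectral radius of a $01$-matrix. So it is an eigenvalue of this matrix, and so are its conjugates. To compute it, list the subdivisions of $T$ with at most $(4n^4)!$ vertices and all selfmaps of their vertex sets. Keep the admissible ones, and compare the largest real roots of the characteristic polynomials of their transition matrices. Real algebraic numbers can be compared exactly.
\end{proof}

\section{A tree with twenty-two end points}\label{S:example}

We now prove Theorem~\ref{T:example}. Denote by $b_1,b_2,b_3$ the points of order four in $R$, and call the arcs $[o,b_i]$ \emph{legs}. Let $E_j=[a_j,e_j]$, $1\le j\le12$, be the terminal edges of $R$, where $e_j\in\End(R)$. Number them so that $a_j=b_i$ if $j\le9$ and $j\equiv i\pmod3$, $a_j=o$ if $j\ge10$, and $c=e_2$. Put $\mu=\theta^{1/3}$. Since $\theta^4=2\theta+1$ and $\theta<\sqrt2$, we have
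\begin{equation}\label{E:mu}
 2\mu^{-9}+\mu^{-12}=1\qquad\text{and}\qquad\mu^6<2 .
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{L:upper}
The tree $T_*$ has an admissible model with spectral radius $\sqrt\mu$.
\end{lemma}
\begin{proof}
We first define a model $\chi$ on $R$. Choose vertices $a_j<x_j<y_j<e_j$ on every $E_j$, and four more vertices
$$
 u_0\in(o,b_3),\qquad u_1\in(a_9,x_9),\qquad u_2\in(x_1,y_1),\qquad u_3\in(y_{12},e_{12}).
$$
Let $\chi$ fix $o$ and increase by one the indices of $b_i$ (modulo $3$) and of $x_j,y_j,e_j$ (modulo $12$), with the exceptions
$$
 y_1\mapsto y_3,\qquad e_1\mapsto e_3,\qquad e_2\mapsto e_2,\qquad e_{12}\mapsto e_2 .
$$
Further let $u_0\mapsto b_1$, $u_1\mapsto x_1$, $u_2\mapsto y_2$ and $u_3\mapsto e_1$.

Divide the basic arcs into the five layers listed below. An arc covers only arcs of its own and of earlier layers, and each layer is an irreducible block of $M_\chi$. In each layer all cycles of the transition graph pass through a common arc. The table gives the lengths of the first return paths to this arc. It also gives the base points of a repelling cycle lying in the layer.
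$$
\begin{array}{l|l|l}
 \text{basic arcs contained in}&\text{first returns}&\text{repelling cycle at}\\ \hline
 \text{the legs}&3&o\\
 {}[a_j,x_j],\ 1\le j\le12&9,\ 9,\ 12&b_1,b_2,b_3\\
 {}[x_j,y_j],\ 1\le j\le12&11,\ 12,\ 12&x_1,\dots,x_{12}\\
 {}[y_2,e_2]&1&c\\
 {}[y_j,e_j],\ j\ne2&11,\ 11&y_j,\ j\ne2
\end{array}
$$
The spectral radius of a block with first returns $l_i$ is the positive root of $\sum_it^{-l_i}=1$. So $\rho(\chi)=\mu$ by \eqref{E:mu}. Using the last column, each point of the sequence $c,o,b_1,x_1,y_1,c$ leads to the next one, and together they lead to all cells. Every cell leads to one of these points. Thus $\chi$ is admissible.

Write $T_*=R\cup R'$ and let $x'\in R'$ be the copy of $x\in R$, so that $c'=c$. Put $\varphi(x)=x'$ and $\varphi(x')=\chi(x)$. Then $\rho(\varphi)=\sqrt\mu$. Every arrow of $\Gamma_\chi$ gives a path in $\Gamma_\varphi$, every cell of $R$ leads to its copy, and every cell of $R'$ leads into $R$. So $\varphi$ is admissible.
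\end{proof}

\subsection{Nested cycles of subtrees}
For the lower bound we must locate some periodic orbits. We use nested families of subtrees resembling Blokh's snowflakes \cite{Bl94}. Let $f$ be a transitive, piecewise monotone, $\lambda$-Lipschitz map of a tree $T$.

A \emph{stage} of length $N$ consists of non-degenerate subtrees $S_i\subseteq T$, \emph{roots} $c_i\in\End(S_i)$, and $\lambda$-Lipschitz maps $S_i\to S_{i+1}$, where $i\in\ZZZ_N$. We regard these maps as one map $g$ of the disjoint union of the $S_i$, and require that
\begin{enumerate}
\item[(S1)] $g(c_i)=c_{i+1}$, and $g=f$ near $c_i$ in $S_i$;
\item[(S2)] the set $Z$ of points whose $g$-orbit contains a root is dense;
\item[(S3)] every point of $S_i\setminus Z$ has a neighbourhood in $T$ which lies in $S_i$ and on which $g=f$.
\end{enumerate}
We also allow the \emph{trivial stage}, for which $N=1$, $S_0=T$, $g=f$, there is no root and $Z=\emptyset$.

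\begin{lemma}\label{L:stages}
\textup{(a)} In a non-trivial stage, $\lambda^{N(\#\End(S_i)-1)}\ge2$ for every $i$.

\textup{(b)} For every stage there are $k\ge2$ and points $z_i\in S_i\setminus Z$ with $g(z_i)=z_{i+1}$ such that the closures of $k$ components of each $S_i\setminus\{z_i\}$, rooted at $z_i$, form a stage of length $Nk$. Orbits of the new stage which avoid its roots are orbits of $g$.
\end{lemma}
\begin{proof}
(a) Put $\Phi=g^N|_{S_i}$. By (S1) there is a free arc $J=[c_i,x]$ on which $\Phi$ is injective and moves points away from $c_i$. In the terminology of Lemma~\ref{L:collapse}, every arc starting at $c_i$ is big. Take $y_0\in Z\cap(c_i,x]$ and let $y_0,y_1,\dots$ be its backward $\Phi$-orbit in $J$. Some iterate of $[y_{j+1},y_j]$ contains $c_i$ and another point, so these arcs are big too.

Lemma~\ref{L:collapse} gives a transitive map $\bar\Phi$, of entropy at most $N\log\lambda$, on a tree with at most $\#\End(S_i)$ end points. One of these is the fixed point $\pi(c_i)$. Glue two copies of this tree at $\pi(c_i)$. The map $x\mapsto x'\mapsto\bar\Phi(x)$ is transitive with entropy $h(\bar\Phi)/2$, and (a) follows from \eqref{E:ABLM}.

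(b) Put $\Phi=g^N|_{S_0}$. A fixed point of $\Phi$ is the root or lies outside $Z$, so near it $\Phi=f^N$. Hence fixed directions are repelling and there are only finitely many fixed points. We claim that at some fixed point $z_0$ no direction of $S_0$ is fixed. Suppose not, and take a vertex set of $S_0$ containing all fixed points. Let each vertex $x$ choose an adjacent basic arc, pointing to $\Phi(x)$ if $\Phi(x)\ne x$, and in a fixed direction otherwise. There are more vertices than arcs, so some arc is chosen by both its end points. It then has a fixed point in its interior, a contradiction.

So $z_0\notin Z$, and some direction $\delta$ at $z_0$ has period $k\ge2$ under $Df^N$. For $t\in\ZZZ_{Nk}$ put $z_t=g^t(z_0)$, and let $S'_t$ be the closure of the component of $S_t\setminus\{z_t\}$ in the direction $Df^t(\delta)$. Define $g'$ on $S'_t$ as $g$ followed by the retraction onto $S'_{t+1}$. Then (S1) holds.

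Let $Z'$ be the set from (S2) for $g'$, and let $x\notin Z'$. The $g'$-orbit of $x$ is its $g$-orbit, and $g^j(x)\ne g^{j+N}(x)$ for all $j$ since $k\ge2$. So $x\notin Z$. This gives (S3), and also (S2) if the old stage is non-trivial. For the trivial stage, (S2) follows from Lemma~\ref{L:dense}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{L:forced}
Suppose that $\IT(T_*)<(1/2)\log\mu$. Then there are $\nu\in(1,\mu)$, a metric on $R$ and a $\nu$-Lipschitz map $F:R\to R$ which fixes $o$ and $c$, permutes $b_1,b_2,b_3$ cyclically, and for which the preimages of $c$ are dense.
\end{lemma}
\begin{proof}
By Lemmas~\ref{L:reduction} and~\ref{L:laps}, $T_*$ has a transitive piecewise monotone map which is $\lambda$-Lipschitz with $1<\lambda<\sqrt\mu$. Then $\lambda^{12}<2$. Apply Lemma~\ref{L:stages}(b) three times, starting from the trivial stage. By Lemma~\ref{L:stages}(a), when a tree $S$ of a stage of length $N$ is cut at $z$, each of the $k$ chosen components of $S\setminus\{z\}$ contains at least $13/(Nk)$ end points of $S$.

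For the first cut we may assume by symmetry that $z\in R$. At $z=o$ the components contain $1,1,1,3,3,13$ end points of $T_*$. At $z\notin[o,c]$ the numbers are $(1,21)$, $(3,19)$ or $(1,1,1,19)$. None of these allows a choice as above. So $z\in(o,c]$, where the numbers are $(9,13)$, $(1,1,9,11)$ or $(11,11)$. Hence $k=2$ and the component containing $o$ is chosen. Let $S$ be its closure.

At the second cut we need $k$ components, each with at least $13/(2k)$ end points of $S$. This is impossible at any point of $S$ other than $o$. If $z\in(o,b_2]$, it is impossible at $o$ too, since there the numbers are $1,1,1,1,3,3$. So $z\in(b_2,c]$, and we may identify $(S,z)$ with $(R,c)$. The second cut is at $o$, with $k=3$, and it chooses the three $4$-stars centred at $b_1,b_2,b_3$.

At the third cut $N=6$. Cutting a $4$-star inside an edge gives $k=2$ and a component with one end point, which is not enough. So these stars are cut at $b_1,b_2,b_3$. Now take $\nu=\lambda^2$ and $F=g^2|_R$, where $g$ is the map of the first non-trivial stage.
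\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
Lemma~\ref{L:upper} and Proposition~\ref{P:realization} give $\IT(T_*)\le(1/2)\log\mu=(1/6)\log\theta$. Suppose that the inequality is strict, and take $\nu$ and $F$ from Lemma~\ref{L:forced}. Let $Y$ be the union of the legs and let $\tau$ be least such that $c\in F^\tau(Y)$. Take $p_0\in Y$ with $F^\tau(p_0)=c$ and put $p_t=F^t(p_0)$. For $t\ge1$ the point $p_t$ lies outside $Y$. Let $E(t)$ be the terminal edge containing it, and put $\sigma_t=d(p_t,Y)>0$. We have
\begin{equation}\label{E:sigma}
 \sigma_{t+1}\le\nu\sigma_t,\qquad\text{and}\qquad
 \sigma_t\le\sigma_{t'}\ \text{ if }t<t'\text{ and }E(t)=E(t').
\end{equation}
The first inequality holds because $F(a_j)\in Y$ for all $j$. The second is clear for $t'\ge\tau$. For $t'<\tau$ it holds because $F^t(Y)\supseteq[o,p_t]$ misses $p_{t'}$.

Call a pair $1\le t<t'$ a \emph{return} if $E(t)=E(t')$. Call the return \emph{broken} if $E(t+1)\ne E(t'+1)$. For a broken return,
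$$
 \sigma_{t+1}+\sigma_{t'+1}\le d(p_{t+1},p_{t'+1})\le\nu(\sigma_{t'}-\sigma_t)\le\nu\sigma_{t'}-\sigma_{t+1}.
$$
Since $\sigma_{t+1}\ge\nu^{t+1-t'}\sigma_{t'}$, we get
\begin{equation}\label{E:broken}
 \sigma_{t'+1}\le\nu\,(1-2\nu^{t-t'})\,\sigma_{t'} .
\end{equation}
In particular $\nu^{t'-t}>2$, so $t'-t\ge7$.

Let $\omega\ge1$ be least such that $E(\omega)=E(\omega+1)=E_2$. Every return with $t'=\omega$ is broken. So a return with $t'\le\omega$ can be shifted forward until it is broken, keeping $t'\le\omega$. Hence
\begin{equation}\label{E:seven}
 t'-t\ge7\qquad\text{for every return with }t'\le\omega.
\end{equation}

We now determine the first ten edges. Let $L$ be the leg containing $p_0$ and put $\ell=\nu^{-2}\abs L$. The legs cover each other cyclically, so all have length at least $\ell$. The path $F|_L$ joins the end points of a leg and visits $p_1$. So $\ell+2\sigma_1\le\nu\abs L=\nu^3\ell$. Let $a$ be the point where $E(1)$ meets $Y$. As $\nu^3<\sqrt2$, for $1\le t\le10$ we obtain
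$$
 d(p_t,F^{t-1}(a))\le\nu^9\sigma_1<2^{3/2}\cdot\frac{\sqrt2-1}{2}\,\ell<\ell .
$$
Thus $E(t)$ is attached at $F^{t-1}(a)$ for $t\le10$, and consequently $\omega\ge10$. Only three terminal edges are attached at each of the points $o,b_1,b_2,b_3$. So \eqref{E:seven} shows that $a\ne o$, that $E(1),\dots,E(9)$ are the edges $E_1,\dots,E_9$ in some order, and that $E(10)=E(1)$.

Shift the return $(1,10)$ until it is broken. We get a broken return $(t,t+9)$ with $t+9\le\omega$, and $E(t+1),\dots,E(t+9)$ are again $E_1,\dots,E_9$ in some order. Let $s'>t+9$ be least such that $E(s')$ is one of these nine edges. Any times strictly between $t+9$ and $s'$ precede $\omega$ and are spent in $E_{10},E_{11},E_{12}$. By \eqref{E:seven} there are at most three of them. Hence $E(s')=E(s)$ for some $s$ with $t+1\le s\le t+9$ and $s'-s\le12$. Using \eqref{E:broken} for the step from $t+9$ to $t+10$, and \eqref{E:sigma} otherwise, we get
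$$
 \sigma_s\le\sigma_{s'}\le\nu^{12}(1-2\nu^{-9})\,\sigma_s .
$$
So $2\nu^{-9}+\nu^{-12}\le1$. By \eqref{E:mu} this contradicts $\nu<\mu$.

Finally, $\theta$ is an algebraic unit, so no positive power of it is a positive power of $2$. Therefore $\log\theta/\log2$ is irrational.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLM} Ll.~Alsed\`a, S.~Baldwin, J.~Llibre and M.~Misiurewicz, \emph{Entropy of transitive tree maps}, Topology \textbf{36} (1997), 519--532.

\bibitem{AGLMM} Ll.~Alsed\`a, J.~Guaschi, J.~Los, F.~Ma\~nosas and P.~Mumbr\'u, \emph{Canonical representatives for patterns of tree maps}, Topology \textbf{36} (1997), 1123--1153.

\bibitem{AKLS} Ll.~Alsed\`a, S.~Kolyada, J.~Llibre and L'.~Snoha, \emph{Entropy and periodic points for transitive maps}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1551--1573.

\bibitem{ALM} Ll.~Alsed\`a, J.~Llibre and M.~Misiurewicz, \emph{Combinatorial dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.

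\bibitem{AMM} Ll.~Alsed\`a, F.~Ma\~nosas and P.~Mumbr\'u, \emph{Minimizing topological entropy for continuous maps on graphs}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1559--1576.

\bibitem{ARR} Ll.~Alsed\`a, M.~A.~del R\'io and J.~A.~Rodr\'iguez, \emph{A splitting theorem for transitive maps}, J. Math. Anal. Appl. \textbf{232} (1999), 359--375.

\bibitem{Bal} S.~Baldwin, \emph{Entropy estimates for transitive maps on trees}, Topology \textbf{40} (2001), 551--569.

\bibitem{Bl82} A.~M.~Blokh, \emph{On sensitive mappings of the interval}, Russian Math. Surveys \textbf{37} (1982), 203--204.

\bibitem{Bl94} A.~M.~Blokh, \emph{Trees with snowflakes and zero entropy maps}, Topology \textbf{33} (1994), 379--396.

\bibitem{BN} V.~D.~Blondel and Yu.~Nesterov, \emph{Polynomial-time computation of the joint spectral radius for some sets of nonnegative matrices}, SIAM J. Matrix Anal. Appl. \textbf{31} (2009), 865--876.

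\bibitem{HKO} G.~Hara\'nczyk, D.~Kwietniak and P.~Oprocha, \emph{Topological structure and entropy of mixing graph maps}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1587--1614.

\bibitem{MS} M.~Misiurewicz and W.~Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. \textbf{67} (1980), 45--63.

\bibitem{NP} Yu.~Nesterov and V.~Yu.~Protasov, \emph{Optimizing the spectral radius}, SIAM J. Matrix Anal. Appl. \textbf{34} (2013), 999--1013.

\bibitem{Sp} V.~\v Spitalsk\'y, \emph{Topological entropy of transitive dendrite maps}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1289--1314; arXiv:1209.5344.

\bibitem{Ye} X.~Ye, \emph{Topological entropy of transitive maps of a tree}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 289--314.

\end{thebibliography}

\end{document}
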